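\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}\def\P{{\mathbb P}}\def\E{{\mathbb E}}
\def\tP{\widetilde{\mathbb P}}\def\tE{\widetilde{\mathbb E}}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}\def\cG{{\mathcal G}}\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}\def\bx{\bar\xi}\def\se{{\mathsf e}}\def\rw{{\mathsf p}}
\def\eps{\varepsilon}\def\one{{\mathbf 1}}\def\tr{\operatorname{tr}}

\begin{document}
\title{Sharp asymptotics for voter model occupation times in two dimensions\\
\bigskip
Asymptotique pr\'ecise des temps d'occupation du mod\`ele du votant dans le plan}
\author{Claude}
\date{Autonomous unpublished manuscript}
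\maketitle

\begin{abstract}
Let $T_t$ be the time spent in state $1$ by the origin during $[0,t]$, in the
voter model on $\Z^2$ started from independent opinions of density
$\rho\in(0,1)$. We prove that, uniformly in $0\le m\le t$,
\[
\P(T_t\ge t-m)=\exp\big\{-\kappa\big(\log^2t-\log^2(m\vee1)\big)+O(\log t)\big\}.
\]
In particular, the persistence probability is determined up to a power of $t$.
At a fixed level $\alpha\in(\rho,1)$ we obtain the asymptotic equivalent
$\P(T_t\ge\alpha t)\sim C(\alpha)t^{-I(\alpha)}(\log t)^{-1/2}$.
The constants $\kappa$ and $I(\alpha)$ come from differential equations, and
$C(\alpha)$ from a renormalized determinant.

\begin{center}{\bf R\'esum\'e}\end{center}
Pour le temps d'occupation $T_t$ du mod\`ele du votant sur $\Z^2$, nous
d\'eterminons $\P(T_t\ge t-m)$ \`a une puissance de $t$ pr\`es, uniform\'ement
en $m\in[0,t]$. Nous donnons aussi un \'equivalent de $\P(T_t\ge\alpha t)$ pour
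tout $\alpha\in(\rho,1)$.

\bigskip\noindent
{\it MSC} 2020. Primary 60F10, 60K35; Secondary 60J25.\\
{\it Key words and phrases.} Voter model, persistence, precise large deviations.
\end{abstract}

\section{Introduction and main results}

\subsection{The voter model}

In the voter model $(\eta_s)_{s\ge0}$ on $\{0,1\}^{\Z^2}$, each site copies each
of its four neighbours at rate $1/4$. Under $\P$ the initial opinions are
independent, and equal to $1$ with probability $\rho\in(0,1)$. We put $q=1-\rho$
and study
\[
T_t=\int_0^t\eta_s(0)\,ds .
\]

The Poisson processes of copying times form the Harris system \cite{L}.
Following them backwards from the origin at time $s$ gives a simple random walk,
which ends at a site $\chi^s$ with $\eta_s(0)=\eta_0(\chi^s)$. These walks
coalesce and are independent of $\eta_0$. Let
$\chi^{[r,s]}=\{\chi^{s'}:r\le s'\le s\}$, and let $O_x$ be the Lebesgue measure
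of $\{s\le t:\chi^s=x\}$. Then
\begin{equation}\label{dual}
t-T_t=\sum_xO_x\,(1-\eta_0(x)).
\end{equation}

\subsection{Asymptotic behavior of the occupation time}

Cox and Griffeath \cite{CG} proved that $T_t/t\to\rho$, with Gaussian
fluctuations of order $(\log t)^{-1/2}$. For $\alpha\in(\rho,1]$, Bramson, Cox
and Griffeath \cite{BCG} placed $-\log\P(T_t\ge\alpha t)$ between multiples of
$\log t$ and $\log^2t$. Maillard and Mountford \cite{MM} found the correct orders:
\begin{equation}\label{old}
-\log\P(T_t=t)\asymp\log^2t,\qquad
-\log\P(T_t\ge\alpha t)\asymp\log t\quad(\rho<\alpha<1).
\end{equation}
These bounds do not give the leading constants, the size of the corrections, or
the way in which one regime turns into the other.

\subsection{Results}

With $D=z\,d/dz$, consider on $(0,\infty)$ the system
\begin{equation}\label{ode}
D^2U+zDU=2YU(1-U),\qquad D^2Y-(2+z)DY+Y=Y^2(1-2U).
\end{equation}
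Lemma \ref{profile} provides a solution in which $U$ increases from $0$ to $q$
and $Y$ stays between two positive constants. Set
\begin{equation}\label{kappa}
\kappa=\kappa(\rho)=\frac12\int_0^\infty Y^2U(1-U)\,\frac{dz}{z^2}\in(0,\infty).
\end{equation}

\begin{theorem}\label{Th1}
There is $C=C(\rho)<\infty$ such that, for all $t\ge2$ and $0\le m\le t$,
\[
\Big|\log\P(T_t\ge t-m)+\kappa\big(\log^2t-\log^2(m\vee1)\big)\Big|\le C\log t .
\]
In particular, $t^{-C}e^{-\kappa\log^2t}\le\P(T_t=t)\le t^Ce^{-\kappa\log^2t}$.
\end{theorem}

The uniform error cannot be reduced to $o(\log t)$, since the probability tends
to $1$ when $m=\delta t$ with $q<\delta<1$.

Let $\Delta=\frac14\nabla^2$. For $\lambda\ge0$, Lemma \ref{pde} provides a
solution on $[0,1]\times\R^2$ of
\begin{equation}\label{sys}
\begin{aligned}
(\partial_s-\Delta)u&=-2pu(1-u),&u_0&=q,\\
(\partial_s+\Delta)p&=p^2(1-2u)-\lambda\delta_0,\qquad&p_1&=0,
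\end{aligned}
\end{equation}
where subscripts denote time.

\begin{theorem}\label{Th2}
For each $\alpha\in(\rho,1)$ there is a unique $\lambda>0$ with
$\int_0^1u_s(0)\,ds=1-\alpha$. Put $I(\alpha)=\pi^{-1}\iint p^2u(1-u)$. Then, for
a constant $C(\alpha)\in(0,\infty)$,
\[
\P(T_t\ge\alpha t)=\big(C(\alpha)+o(1)\big)\,\frac{t^{-I(\alpha)}}{\sqrt{\log t}}
\qquad\text{as }t\to\infty .
\]
The function $I$ is real analytic and strictly convex on $(\rho,1)$.
\end{theorem}

The constant $C(\alpha)$ is given by \eqref{Psi} and \eqref{Calpha}. Taking
$m=(1-\alpha)t$ in Theorem \ref{Th1} connects the two results.

\begin{corollary}\label{cor}
As $\alpha\uparrow1$, $I(\alpha)=2\kappa\log\frac1{1-\alpha}+O(1)$.
\end{corollary}

Deviations below $\rho$ are covered by exchanging the two opinions.

\section{Discussion}

A decay $\exp(-c\log^2t)$ of the persistence probability was observed
numerically by Ben-Naim, Frachebourg and Krapivsky \cite{BFK}. By a nonrigorous
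path integral computation, Howard and Godr\`eche \cite{HG} predicted the form
$\exp(-f\log^2t+f'\log t+\cdots)$, with $f=q/2+O(q^2)$. Theorem \ref{Th1}
identifies $f$ and shows that the correction is $O(\log t)$; for instance, there
is no term $\log t\log\log t$. We do not prove that the coefficient $f'$ exists.
Dornic and Godr\`eche \cite{DG} inferred from simulations a power law at fixed
level, with an exponent that varies continuously and diverges at the maximal
level. Theorem \ref{Th2} and Corollary \ref{cor} prove this and give the rate of
divergence.

Here is the picture behind the proofs. On the scale $\sqrt s$, the density $u$ of
zeros follows the heat equation with a noise of variance $2\pi u(1-u)/\log s$.
The cheapest way to keep zeros away from the origin is a weak selection $p$
against them. This leads to \eqref{sys}, which corresponds to the saddle point of
the action in \cite{HG}. The system \eqref{ode} describes self-similar solutions
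with $\lambda=\infty$. To go past the leading order, we average the configuration
on a scale smaller than $\sqrt s$ by a power of $\log t$. This changes the cost
by order $\log\log t$ for each doubling of time, and we show that a Gaussian
determinant cancels the change exactly.

The combination of a tilted dynamics with a superexponential replacement lemma
is due to Kipnis, Olla and Varadhan \cite{KOV}. The factor $\pi/\log s$ is
familiar from the work of Cox, Durrett and Perkins \cite{CDP}. Renormalized
determinants occur in the Laplace asymptotics of a singular stochastic PDE
studied by Friz and Klose \cite{FK,K}. The passage from Laplace transforms to
probabilities follows Bahadur and Ranga Rao \cite{BR} and Stone \cite{St}.

\section{Proofs}

Throughout, $t$ is large, $L=\log t$, $\xi=1-\eta$ and $b=4/3$. Positive
constants $c,C$ may change from line to line. The kernel of $e^{s\Delta}$ is
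$P_s(x)=(\pi s)^{-1}e^{-|x|^2/s}$. The rate one simple random walk has generator
$\Delta_1$ and kernel $\rw_s$. We use Bernstein's inequality for a martingale $M$
started at $0$ with jumps bounded by $j$:
\[
\P\big(\sup|M|\ge x,\ \langle M\rangle\le v\big)\le2e^{-x^2/(2v+2jx)} .
\]

\subsection{Proof of Theorem \ref{Th1}}

Let $\cA[r,s]$ be the event that the origin is in state $1$ throughout $[r,s]$.
We quote the following from \cite[Section 2]{BCG}; see also \cite[Section 3.3]{MM}.

\begin{lemma}\label{BCG}
For $t\ge2$, $\E\,\#\chi^{[t/2,t]}\le C\log t$. Hence, by Jensen's inequality,
$\P(\cA[t/2,t])\ge t^{-C}$.
\end{lemma}

The theorem reduces to two propositions.

\begin{proposition}\label{upper}
For $e^{\sqrt L}\le\sigma\le t$,
$\ \log\P(T_t\ge t-\sigma)\le-\kappa(L^2-\log^2\sigma)+CL$.
\end{proposition}

\begin{proposition}\label{lower}
For $\sqrt t\le\sigma\le t/2$,
$\ \log\P(\cA[2\sigma,t])\ge-\kappa(L^2-\log^2\sigma)-CL$.
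\end{proposition}

Indeed, the upper bound follows by taking $\sigma=m\vee e^{\sqrt L}$. For the
lower bound, increasing events of the path are positively correlated, by Harris'
inequality \cite[Section II.2]{L}. With Lemma \ref{BCG}, this extends the bound of
Proposition \ref{lower} to $\cA[\sigma,t]$ for all $\sigma\in[\sqrt t,t]$. Apply
it to $[t^{1/2},t],[t^{1/4},t^{1/2}],\dots$, ending the last interval at
$m\vee t_0$ for a large constant $t_0$. The main terms telescope and the errors
sum to $O(L)$. Since $\P(\cA[0,t_0])>0$ and $\cA[m,t]\subset\{T_t\ge t-m\}$,
Harris' inequality completes the proof.\qed

\medskip
The next two subsections prepare the proofs of the propositions.

\subsection{The self-similar profile}

\begin{lemma}\label{profile}
The system \eqref{ode} has a solution with $c\le Y\le C$, with $U$ increasing
from $0$ to $q$, and with
\[
0\le DU\le C(z^b\wedge z^{-1}),\qquad Y(0+)=1,\qquad|DY|\le C(z\wedge z^{-1}).
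\]
Moreover,
\begin{equation}\label{flux}
qY(\infty)=\int_0^\infty Y^2Uz^{-2}\,dz .
\end{equation}
\end{lemma}

\begin{proof}
Put $v=1-U$ and $Y=vw$. Given the first equation of \eqref{ode}, direct
computation shows that the second follows from
\begin{equation}\label{wj}
-Dw=(1+z)\Big(\frac j{v^2}-w\Big),\qquad-Dj=\frac{v^3w^2-j}{1+z}.
\end{equation}
We run \eqref{wj} towards decreasing $z$. It then preserves positivity and order,
and $j(1+z)/z$ increases.

Fix a small $\eps$ and a continuous $U:[\eps,1/\eps]\to[0,q]$. Start \eqref{wj}
at $1/\eps$ from $w=j=j_0$. By the properties just noted, $j(\eps)$ increases
strictly and continuously from $0$ to $\infty$ as $j_0$ runs through the positive
values for which there is no blow-up. Choose $j_0$ so that $j(\eps)=1$, and solve
\[
D^2\hat U+zD\hat U=2v^2w\hat U,\qquad\hat U(\eps)=0,\quad\hat U(1/\eps)=q .
\]
The map $U\mapsto\hat U$ is continuous and compact, and $0\le\hat U\le q$.
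Schauder's theorem gives a fixed point.

We need bounds that are uniform in $\eps$. If $j(z_1)$ is large for some
$z_1\ge2\eps$, then so is $j(z_2)$, where $z_2=z_1\wedge1$. The inequalities
$-Dw\ge j-2w$ and $-Dj\ge\rho^3w^2/2-j$ would then force blow-up in
$[z_2/2,z_2]$. Thus $j\le C$, and hence $w\le C$, on $[2\eps,1/\eps]$. The set
$\{w\le\rho^2,\ j\le\rho^4\}$ is invariant and $j(\eps)=1$, so
$w\vee j\ge\rho^4$ everywhere. Finally,
\begin{equation}\label{DU}
D(e^zDU)=2e^zYU(1-U)
\end{equation}
shows that $e^zDU$ is nonnegative and increasing. It is bounded at $z=1$ because
$U\le1$, and so $DU\le C/z$ for $z\ge1$.

A subsequential limit as $\eps\to0$ therefore solves \eqref{ode}, with
$U(\infty)=q$. By \eqref{wj}, $j(\infty)$ exists and $w(z)$ is an average of
$j/v^2$ over $[z,\infty)$. Hence $j(\infty)\ge\rho^6$, and $w\ge c$ on
$[1/4,\infty)$. For $z\le1$ the two differential inequalities above turn the
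bound $w\vee j\ge\rho^4$ at $z$ into $w(z/4)\ge c$. Thus $c\le Y\le C$. Now
\eqref{DU} forces $U(0+)=DU(0+)=0$.

Every limit of $Y(\delta\,\cdot)$ as $\delta\to0$ solves $(D-1)^2Y=Y^2$ and lies
between positive constants. Evaluating the equation near the supremum and the
infimum shows that it equals $1$. So $Y(0+)=1$. As $b^2<2$, the maximum principle
near $0$ gives $U\le Cz^b$. Applied to
$(D^2-(2+z)D-Y)(Y-1)=-2Y^2U$ with the barrier $z$, it gives $|Y-1|\le Cz$. The
derivative bounds follow by integrating \eqref{DU} from $0$, and
\[
D(z^{-2}e^{-z}DY)=z^{-2}e^{-z}\big(Y^2(1-2U)-Y\big)
\]
from $\infty$. Lastly, the $z$-derivative of $z^{-1}[U\,DY-Y\,DU-(1+z)UY]$ is
$-Y^2U/z^2$, which gives \eqref{flux}.
\end{proof}

\subsection{The tilted voter model}\label{tilt}

Fix $e^{\sqrt L}\le\sigma\le t$. For Theorem \ref{Th1} we put
$\tau=\tau_s=\sigma+s$, and for Theorem \ref{Th2} we put $\tau_s\equiv\sigma=t$.
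In both cases $z=|x|^2/\tau_s$. The \emph{block} of scale $S=2^i\sigma$ is the set
of times in $[0,t]$ with $S\le\tau_s<2S$. Functions on $\Z^2$ are extended to be
constant on unit squares, and $\iint$ denotes a space-time integral.

Let $h=L^{-k}$, with $k$ a large constant. Define $c_0$ by
$2\pi\int_0^r\rw_{2s}(0)\,ds=\log r+c_0+O(1/r)$, and set
\[
\bx_s=P_{h\tau_s}\xi_s,\qquad n=n_s=\frac{\log(h\tau_s)+c_0}\pi,\qquad
\se_s(x)=\frac14\sum_{y\sim x}|\xi_s(x)-\xi_s(y)| .
\]
Thus $\se$ is the flip rate, and $c\sqrt L\le n\le L$. We write $\simeq$ for
equality up to a \emph{negligible} error, meaning $O(L^{-k^*})$ with
$k^*\to\infty$ as $k\to\infty$. Any negative power of $\sigma$ is negligible.

Cut each block, times $\R^2$, into boxes of duration $\delta S$ and side
$\sqrt{\delta S}$, where $1/\delta$ is an integer. (An incomplete last block is
completed, and test functions are extended by $0$.) Let $\Pi_\delta$ be averaging
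over these boxes. A deterministic function $f$, possibly Banach space valued, is
\emph{tame} if, for a constant $B$ and all $\delta$,
\[
\|f\|_1\le L^B,\qquad\|f-\Pi_\delta f\|_1\le L^B\delta^{1/B},\qquad
\|f\one_{|x|>t}\|_1\le t^{-1/B}.
\]
Unless we say otherwise, $B$ does not depend on $k$.

\begin{lemma}\label{repl}
There are events $\cG_S$, each determined by the path in one block, whose
intersection $\cG$ satisfies $\P(\cG^c)\le\exp(-h^{-1/3})$, and such that on
$\cG_S$:
\begin{itemize}
\item[(i)] the integral over the block of a tame function against any of
$n\se-2\bx(1-\bx)$, $\bx-\xi$ and $h\tau\Delta\bx$ is negligible;
\item[(ii)] the integral over the block of $\lambda_s(\bx_s(0)-\xi_s(0))$ is
negligible whenever $\tau|\lambda_s|+\tau^2|\partial_s\lambda_s|\le L^B$;
\item[(iii)] for the first block, $|\bx_0-q|\le\sigma^{-1/5}$ on $\{|x|\le t\}$.
\end{itemize}
\end{lemma}

\begin{proof}
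Take $\delta\asymp h^{1/5}$. For (i), it suffices to show that the three fields
have average $O(L\delta)$ on every box meeting $\{|x|\le t\}$. For the last two,
the average is always $O(\sqrt{h/\delta})$.

For the first, choose a smooth $0\le a\le1$ supported in the base of the box,
equal to $1$ outside a fraction $O(\delta)$ of it, with
$|\nabla^ia|\le C(\delta^3S)^{-i/2}$ for $i=1,2$. Put
\[
H_s=\int_0^{h\tau_s}\rw_{2r}\,dr,\qquad
\Phi_s=\sum_{x,y}a(x)H_s(x-y)|\xi_s(x)-\xi_s(y)| .
\]
For $x\ne y$, the generator acts on $|\xi(x)-\xi(y)|$ as
$\Delta_1^x+\Delta_1^y$. For $x=y$ it gives $0$, whereas $\Delta_1^x+\Delta_1^y$
gives $2\se(x)$. We sum by parts, using $2\Delta_1H=\rw_{2h\tau}-\delta_0$,
$\|H\|_1=h\tau$, $\|\nabla H\|_1\le C\sqrt{hS}$ and $\|\partial_sH\|_1\le h$.
The drift of $\Phi$ is then
\[
\sum_{x,y}a(x)\rw_{2h\tau}(x-y)|\xi(x)-\xi(y)|-2H_s(0)\sum a\,\se+O(\delta^2S).
\]
Write $\rw_{2h\tau}(x-y)=\sum_w\rw_{h\tau}(w-x)\rw_{h\tau}(w-y)$ and replace
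$a(x)$ by $a(w)$. By the local limit theorem the drift becomes
$\sum a\,(2\bx(1-\bx)-n\se)+O(\delta^2S)$.

We have $|\Phi|\le C\delta hS^2$. The jumps of $\Phi$ are at most $ChS$, and its
bracket over a time $\delta S$ is at most $C\delta^2h^2S^4$. So its martingale
part exceeds $\delta^3S^2$ with probability at most $e^{-1/h}$. The box has
volume $\delta^2S^2$, which gives the required average.

For (ii), use instead $\Phi_s=\int_0^{h\tau_s}\rw_r\xi_s(0)\,dr\le h\tau_s$. Its
drift is $\bx_s(0)-\xi_s(0)+O(h)$, its jumps are $O(L)$, and its bracket grows at
rate at most $ChS$. So the average of $\bx_s(0)-\xi_s(0)$ over a time $\delta S$
is $O(\delta)$, except with probability $2\exp(-c\delta^3/h)$. Part (iii) follows
from Hoeffding's inequality. A union bound over $t^{O(1)}$ boxes and sites ends
the proof.
\end{proof}

Some of our test functions vary on the scale $h$, and are tame only with $B$
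depending on $k$. For these we use Lemma \ref{repl} with $h'=L^{-k'}$, $k'\gg k$,
and mark the corresponding objects by a prime. We include in $\cG_S$ the events
for $h'$ and for one further scale $h''\ll h'$.

\paragraph{Change of measure.}
Each application will specify deterministic functions $p\ge0$ and $u\in[0,1]$ on
space-time, and a smooth $\beta_s\in[0,C\log L/L]$. Put
\[
\zeta=\bx-u,\qquad V=2p(1-2u),\qquad K_{r,s}=A_{r,s}P_{h\tau_s},
\]
where $A_{r,s}$, $s\le r$, is the Feynman--Kac propagator of $\Delta-V$. The
following will hold in every case.
\begin{itemize}
\item[(H1)] $p\le L^B\tau^{-1}\log(1+1/z)$. After parabolic rescaling of a block
to unit size, $u$ is H\"older continuous and $Sp$ is H\"older continuous under
translations in $L^2\cap L^8$, with constants at most $L^B$.
\item[(H2)] On the time interval considered, $A_{r,s}1\le C$. Also
$A_{r,s}\le CP_{r-s}$ when $\tau_r\le4\tau_s$.
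\end{itemize}
The tilting field $\phi$ equals $(1+\beta)np$ for $|x|\le t$, and satisfies
$0\le\phi\le e^{-|x|}$ elsewhere. Let $\varphi_s(x)$ be the mean of
$P_{h\tau_s}\phi_s$ over the unit square at $x$. Under $\tP$ the initial law is
unchanged, and $x$ flips at rate $\se_s(x)\exp\{(2\xi_s(x)-1)\varphi_s(x)\}$.
Girsanov's formula gives
\[
\log\frac{d\P}{d\tP}=\int_0^t\langle\varphi_s,d\xi_s-\Delta_1\xi_s\,ds\rangle
+\frac12\iint\varphi^2\se+O(\sigma^{-1/2}).
\]
The second moment of $d\tP/d\P$ is at most $\exp(C\iint\phi^2)$. So for large $k$
both $\P(\cG^c)$ and $\tP(\cG^c)$ are below $e^{-L^3}$.

Suppose that $\beta=0$ and $(\partial_s+\Delta)\phi=f-\lambda_s\delta_0$, with
$\lambda_s$ as in Lemma \ref{repl}(ii). We have
$d\bx=P_{h\tau}d\xi+h\dot\tau\Delta\bx\,ds$ and
$(\Delta_1-\Delta)\bx=O((h\tau)^{-2})$. Integrate by parts, apply Lemma
\ref{repl}, and use $\bx(1-\bx)=(1-2u)\bx+u^2-\zeta^2$. On $\cG$ this gives
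\begin{equation}\label{RN}
\begin{aligned}
\log\frac{d\P}{d\tP}\simeq{}&\langle\phi_t,\bx_t\rangle-q\|\phi_0\|_1
+\int_0^t\lambda_s\xi_s(0)\,ds\\
&+\iint np^2(u^2-\zeta^2)+\iint\big(np^2(1-2u)-f\big)\bx .
\end{aligned}
\end{equation}

\paragraph{The equation for $\zeta$.}
Under $\tP$ we have $d\xi=(\Delta_1\xi-\varphi\se+O(\varphi^2))ds+dM$, where the
$M(x)$ are orthogonal martingales. Let $s_0$ be the start of a block, and put
$R=\zeta^2-\beta\bx(1-\bx)$. We claim that, on the events $\cG_S$ of the blocks
involved and for $|x|\le t/2$,
\begin{equation}\label{duh}
\zeta_r\simeq\zeta^0_r+Z_r+\int_{s_0}^rK_{r,s}(2pR)\,ds,\qquad
Z_r=\int_{s_0}^rK_{r,s}\,dM_s .
\end{equation}
Here
$\zeta^0_r=A_{r,s_0}\zeta_{s_0}+\int_{s_0}^rA_{r,s}(\Delta u-\partial_su-2pu(1-u))\,ds$
is known at time $s_0$.

To see this, apply Duhamel's formula with the propagator $A$ to $\bx$, which is
smooth in space. The identity
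$A_{r,s}=P_{r-s}-\int_s^rA_{r,s'}V_{s'}P_{s'-s}\,ds'$ expresses
$(s,y)\mapsto A_{r,s}(x,y)$ as a signed mixture of heat kernels. By (H1) and (H2)
its total mass is at most a power of $L$ independent of $k$. On a rescaled block,
heat kernels are uniformly H\"older continuous under translations in
$L^1\cap L^{8/7}$. Hence $A/\tau$ and $K\phi$ are tame, while $K(\varphi-\phi)$
and $(K-A)p$ are negligible in $L^1$. Lemma \ref{repl} therefore removes the term
$h\dot\tau\Delta\bx$, and replaces $\varphi\se$ by
\[
2(1+\beta)p\,\bx(1-\bx)=2pu(1-u)+V\zeta-2pR .
\]
Replacing $K$ by $A$ in the first two terms gives \eqref{duh}. For every path and
every $x$, the error in \eqref{duh} is at most $t^{O(1)}$. So we may also take
expectations.

\begin{lemma}\label{sup}
Suppose that $\sigma\ge\sqrt t$, that $(\partial_s-\Delta)u=-2pu(1-u)$ with
$u_0=q$, and that $p\le C/|x|^2$ for $z\ge1$. Suppose also that, for all $(r,x)$,
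\[
\int_0^rK_{r,s}p_s(x)\,ds\le C,\qquad\iint K_{r,s}(x,y)^2\,ds\,dy\le C\log L .
\]
Then $|\zeta|\le L^{-2/5}$ throughout $\{z\le1/h\}$, except on an event of
$\tP$-probability at most $\exp(-L^{1/7})$.
\end{lemma}

\begin{proof}
Take $s_0=0$, so that $\zeta^0\simeq0$ on $\cG$. By Lemma \ref{repl} at scale
$h'$, the bracket of $Z_r(x)$ is at most $C\log L/L$ on $\cG$. Thus
$\tP(|Z_r(x)|>L^{-2/5}/4)\le\exp(-L^{1/6})$.

The gradient of $\bx$ is $O((h\tau)^{-1/2})$. Its drift and the rate of its
bracket are at most $L^{O(1)}/\tau$. So $\{z\le1/h\}$ can be covered by a grid of
$L^{O(1)}$ cells on each of which $\zeta$ oscillates by at most $1/L$, except with
probability $e^{-L}$. We may assume that $|Z|\le L^{-2/5}/4$ at all grid points.

If the asserted bound holds up to a grid time $r$, the integral in \eqref{duh} is
at most $CL^{-4/5}+CLh$, the second term coming from $z>1/h$. Then
$|\zeta_r|\le L^{-2/5}/2$ at the grid points, and the bound persists until the
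next grid time.
\end{proof}

\paragraph{A Gaussian comparison.}
Let $\beta=0$, and fix a block $[s_0,s_1]$ of scale $S$. Put
$\vartheta=L^{1/200}$, and let $Q$ be the part of $[s_0,s_1]\times\R^2$ where
$z\le\vartheta^2$. Given a weight $0\le\omega\le\sqrt n\,p$, define vectors
$\psi_{s,y}$ and an operator $\cC$ in $L^2([s_0,s_1]\times\R^2)$ by
\[
\psi_{s,y}(r,x)=\omega_r(x)K_{r,s}(x,y)\one_{s<r},\qquad
\cC=\iint\psi_{s,y}\otimes\psi_{s,y}\,\frac{2u(1-u)}n\,ds\,dy .
\]
We write $\|\cdot\|$ for the norm of this space, and $(\cF_s)$ for the natural
filtration.

\begin{lemma}\label{gauss}
Suppose that $\|\psi\|\le\vartheta^2\sqrt n/S$ on $Q$, and
$\omega+\|\psi\|\le e^{-\sqrt z}/S$ off $Q$. Let $E\subset\cG_S$ be an event on
which $\iint_Q(p^2+S^{-2})\zeta^2\le n_{s_0}^{-3/4}$. Then
\[
\tE\big(e^{-\|\omega\zeta\|^2}\one_E\mid\cF_{s_0}\big)
\le(1+o(1))\det(1+2\cC)^{-1/2}+O(e^{-\log^2L}).
\]
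If $\|\omega\zeta^0\|\simeq0$, equality holds up to a further error
$O(\tP(E^c\mid\cF_{s_0}))$.
\end{lemma}

\begin{proof}
Consider the Hilbert space valued martingale
\[
\cM_s=\omega\zeta^0+\int_{s_0}^s\!\int\psi_{s',y}\,dM_{s'}(y)\,dy ,
\]
and its operator bracket $\langle\cM\rangle$. We first show that, on $E$,
\begin{equation}\label{close}
\|\cM_{s_1}-\omega\zeta\|\le L^{-1/10},\qquad
\tr|\langle\cM\rangle_{s_1}-\cC|\le L^{-1/10}.
\end{equation}
The complement of $Q$ contributes negligibly. By \eqref{duh}, the first bound
follows from $\iint_Q2p\zeta^2\|\psi\|\le C\vartheta^2n^{-1/4}$ and
$n\ge c\sqrt L$.

For the second, note that
$\zeta'^2-\zeta^2=(1-2u)(\bx'-\bx)+\bx(1-\bx)-\bx'(1-\bx')$. Lemma \ref{repl} at
both scales gives
\[
S^{-2}\iint_Q(\zeta'^2-\zeta^2)\simeq S^{-2}\iint_Q\frac{n-n'}n\,\bx(1-\bx)
\le\frac{C\vartheta^2\log L}n .
\]
Hence $S^{-2}\iint_Q\zeta'^2\le Cn^{-3/4}$. Because of the smoothing
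$P_{h\tau}$, the function $\psi\otimes\psi$ is tame in trace norm, with $B$
depending on $k$. Therefore
\[
\langle\cM\rangle_{s_1}\simeq\iint\psi\otimes\psi\,\se
\simeq\iint\psi\otimes\psi\,\frac{2\bx'(1-\bx')}{n'} .
\]
In trace norm this differs from $\cC$ by at most
$C\vartheta^4S^{-2}\iint_Q(|\zeta'|+n^{-1}\log L)\le C\vartheta^5n^{-3/8}$.
This proves \eqref{close}.

Now put $\cB_s=1+2(\cC-\langle\cM\rangle_s)$ and
\[
\cN_s=(\det\cB_s)^{-1/2}\exp\big(-\langle\cM_s,\cB_s^{-1}\cM_s\rangle\big),
\]
stopped when the increasing quantity $\tr(\langle\cM\rangle_s-\cC)_+$ reaches
$1/4$. Until then $\cB_s\ge1/2$ and $\det\cB_s\ge1/2$. So $\cN$ and its third
derivative in $\cM$ are bounded. In It\^o's formula, the variation of $\cB$
contributes
\[
\cN\Big(\tr\big(\cB^{-1}d\langle\cM\rangle\big)
-2\big\langle\cB^{-1}\cM,\,d\langle\cM\rangle\,\cB^{-1}\cM\big\rangle\Big),
\]
which cancels the second order term in $\cM$. The jumps of $\cM$ are at most
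$L/S$, so $\tE(\cN_{s_1}\mid\cF_{s_0})=\cN_{s_0}+O(S^{-1/2})$.

We have $\cN_{s_0}\le\det(1+2\cC)^{-1/2}$, with asymptotic equality when
$\|\omega\zeta^0\|\simeq0$. On $E$ no stopping occurs. Treating separately the
case $\|\omega\zeta\|>2\log L$, we deduce from \eqref{close} that
$e^{-\|\omega\zeta\|^2}=(1+o(1))\cN_{s_1}+O(e^{-\log^2L})$ on $E$. Both claims
follow.
\end{proof}

The next lemma isolates the divergent part of the variance of $Z$.

\begin{lemma}\label{local}
Suppose that $V\ge-C/\tau$. Fix $(r,x)$, $\Theta>0$ and
$d\in[h\tau_r,\tau_r/2]$. Suppose that, for $r-d\le s\le r$,
\[
u_s(y)\le C\Theta\,(1+|x-y|^4/d^2),
\]
and that $p\le C/d$ and $|(\partial_s-\Delta)u|\le Cu/d$ when moreover
$|x-y|^2\le d$. Then, with $d_0=d\wedge(r-s_0)$,
\[
\int_{r-d_0}^r\!\int K_{r,s}(x,y)^2\,2u(1-u)\,dy\,ds
=\frac{\log(1/h)}\pi\,u_r(x)(1-u_r(x))+O\Big(\Theta\log\frac{2\tau_r}{d_0}\Big).
\]
\end{lemma}

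\begin{proof}
Put $\ell=r-s+h\tau_s$. We have $A_{r,s}\le e^{C(r-s)/d}P_{r-s}$. Keeping only
the Brownian paths that stay within $\sqrt d$ of $x$ gives
$A_{r,s}1(x)\ge1-C(r-s)/d$. Thus $K_{r,s}(x,\cdot)$ is within $C\ell/d$ of
$P_\ell(x-\cdot)$ in $L^1$, and
\[
\|K_{r,s}(x,\cdot)\|_2^2=\frac{1+O(\ell/d)}{2\pi\ell}.
\]
By the interior H\"older estimate for the heat equation and the growth bound,
freezing $u$ at $(r,x)$ changes the inner integral by
$O(\Theta\ell^{-1}(\ell/d)^{1/4})$. Now integrate in $s$.
\end{proof}

\subsection{Proof of Proposition \ref{upper}}

In this subsection and the next, $U=U(z)$ and $p_*=Y(z)/|x|^2$. For $x\ne0$,
\eqref{ode} says that
\begin{equation}\label{ss}
(\partial_s-\Delta)U=-2p_*U(1-U),\qquad(\partial_s+\Delta)p_*=p_*^2(1-2U).
\end{equation}
We first weaken the singularity of $p_*$ to a logarithmic one.

\begin{lemma}\label{cut}
Let $a=1/200$ and $\varsigma(z)=1\wedge z^{-a}$. There is a smooth
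$F:(0,\infty)\to(0,1)$ with $c(z\wedge1)\le F\le Cz\log(1+1/z)$ and
\[
1-F\le C\varsigma,\qquad0\le DF\le C\varsigma F,\qquad
(D-1)^2F\ge(1+c\varsigma)F^2 .
\]
The distribution $\Delta(F(|x|^2)/|x|^2)$ is an integrable function minus
$c_1\delta_0$, with $c_1>0$.
\end{lemma}

\begin{proof}
Let $g=(1+z^{-a})^{-3/(2a)}$ and
\[
F(z)=\int_0^\infty re^{-r}g(ze^r)\,dr=z\int_z^\infty\log(y/z)\,g(y)\,y^{-2}\,dy .
\]
Then $(D-1)^2F=g$. The function $\gamma=Dg/g=\frac32(1+z^a)^{-1}$ is decreasing
and comparable to $\varsigma$. We have $g\le e^{-\gamma/a}$ and
$g(ze^r)\le1\wedge g(z)e^{\gamma r}$. If $\gamma\le1/2$, then
$F^2\le g^2(1-\gamma)^{-4}\le ge^{-\gamma}$. If $\gamma>1/2$, then
$g(ze^r)\le g^{3/5}e^{9r/10}$, so $F^2\le10^4e^{-20}g$. This proves the last
inequality. The other assertions are read off the two formulas for $F$, since
$g\sim z^{3/2}$ at $0$.
\end{proof}

Let $\theta$ be a smooth cutoff, equal to $1$ on $[0,2]$ and to $0$ on
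$[3,\infty)$. Set
\[
\eps=\frac\sigma\tau+\frac\tau t+n^{-1/a},\qquad\ell=n+\frac{\log(1+z)}\pi,\qquad
\phi=\ell\,p_*\,F(z/\eps)\,\theta(|x|^2/t).
\]
Take $p=\phi/n$, $u=U$ and $\beta=0$. Then (H1) holds. Since $U\le1/2$ for small
$z$, we have $V\ge-C/\tau$, and so (H2) holds on each block.

\medskip\noindent{\it Step 1: the terms of \eqref{RN}.}
Here $\lambda_s=c_1n/(\eps\tau)\le CL/\sigma$. Thus
$\int\lambda_s\xi_s(0)\,ds\le CL$ on $\{T_t\ge t-\sigma\}$. Also
$\|\phi_t\|_1\le CL$, because $\eps\ge1$ at time $t$.

Evaluate $F$ and $\varsigma$ at $z/\eps$. On radial functions
$\Delta=|x|^{-2}D^2$. By \eqref{ss} and Lemmas \ref{profile} and \ref{cut},
\begin{align*}
|x|^4\big[(\partial_s+\Delta)&(p_*F)-(p_*F)^2(1-2U)\big]\\
&=F(1-F)Y^2(1-2U)+Y(D^2F-2DF)+O(z\,DF)\\
&=Y\big[(D-1)^2F-F^2\big]+O(z\varsigma F)\ \ge\ \varsigma\,(cF^2-CzF).
\end{align*}
Each of $|x|^2\partial_s\ell$, $D\ell$, $D^2\ell$ and $\ell^2/n-\ell$ is
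$O(z\wedge\sqrt z)$. Hence, for $|x|^2\le2t$,
\[
|x|^4\big(np^2(1-2U)-f\big)\le\ell\varsigma\,(CzF-cF^2)+C(z\wedge\sqrt z)F .
\]
For $z\le1$ we have $n\varsigma\ge1$, so the right side is at most
$Cn\varsigma z^2$. For $z\ge1$ it is at most $C(\ell\varsigma z+\sqrt z)$. It
follows that
\[
\int_{|x|^2\le2t}\big(np^2(1-2U)-f\big)_+dx\le\frac{C(1+n\eps^a)}\tau ,
\]
whose time integral is $O(L)$. On $2t\le|x|^2\le3t$ the same pointwise estimate
holds with an extra term $CL^2/(nt^2)$ due to $\theta$. Its integral is $O(L)$,
as $\int_0^tds/n\le Ct/L$. So the last term of \eqref{RN} is at most $CL$.

Let
\[
\Sigma=\pi\int_0^t\frac n\tau\,ds
=\tfrac12(L^2-\log^2\sigma)-\log(1/h)\log(t/\sigma)+O(L).
\]
Since $dx=\pi\tau\,dz$, Lemmas \ref{profile} and \ref{cut} give
\[
\|\phi_0\|_1=Y(\infty)\Sigma+O(L),\qquad
\iint np^2U^2\le\Sigma\int_0^\infty Y^2U^2\frac{dz}{z^2}+CL .
\]
Let $W_S$ be the integral of $np^2\zeta^2$ over the block of scale $S$. From
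\eqref{kappa}, \eqref{flux} and \eqref{RN},
\begin{equation}\label{up}
\P(T_t\ge t-\sigma)\le e^{-L^3}
+e^{-2\kappa\Sigma+CL}\ \tE\prod_Se^{-W_S}\one_{\cG_S}.
\end{equation}

\noindent{\it Step 2: one block.}
We claim that, for $L\sigma\le S\le t/L$,
\begin{equation}\label{block}
\tE\big(e^{-W_S}\one_{\cG_S}\mid\cF_{s_0}\big)\le Ch^{2\kappa\log2}.
\end{equation}
Take $\omega=\sqrt n\,p\,\one\{1/\vartheta\le z\le\vartheta\}$, so that
$W_S\ge\|\omega\zeta\|^2$ and $\omega\le C\vartheta\sqrt n/S$. The bounds on
$\psi$ in Lemma \ref{gauss} follow from $A\le CP$. On $Q$ we have
$p\ge c/(\vartheta^2S)$, so the lemma applies to
$E=\cG_S\cap\{W_S\le\log^2L\}$. The event $\{W_S>\log^2L\}$ contributes at most
$e^{-\log^2L}$. Since
\[
\det(1+2\cC)^{-1/2}\le\exp(-\tr\cC+\tr\cC^2),
\]
it remains to estimate two traces.

On this block $\eps\le4/L$, so $p\ge(1-CL^{-a/2})p_*$ on the support of $\omega$.
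Apply Lemma \ref{local} with $d=c\tau(z\wedge1)$ and $\Theta=(z\wedge1)^b$. Its
error term is integrable against $p_*^2$, because $b>1$. The integral of
$p_*^2U(1-U)$ over the block is $2\pi\kappa\log2$, and the part outside the
support of $\omega$ is $O(\vartheta^{-1/3})$. Thus
\[
\tr\cC\ge2\kappa\log2\,\log(1/h)-C .
\]

For $\tr\cC^2$, put $\mu=z+L^{-1/2}$. For $z\le1$, Lemma \ref{cut} gives
$p\ge(1-o(1))Y/(\tau\mu)$. Also
$(\partial_s-\Delta)\mu^b\ge-(b^2+b\mu)\mu^{b-1}/\tau$. As $b^2<2$, we get
$(\partial_s-\Delta+V)\mu^b\ge0$ where $\mu$ is small. So for large $C_1$ the
function $\Theta=1\wedge C_1\mu^b$ satisfies
$(\partial_s-\Delta+V)\Theta\ge-C\Theta/\tau$, whence
$K_{r,s}\Theta_s\le C\Theta_r$. Since $U\le C\Theta$, we obtain
$\int K_{r,s}(x,y)^2U\,dy\le C\Theta_r(x)/(r-s)$. By Cauchy--Schwarz in $y$, the
kernel of $\cC$ is at most
\[
\frac Cn\,(\omega\sqrt\Theta)(r,x)\,(\omega\sqrt\Theta)(r',x')\,
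\log\frac{2S}{|r-r'|}.
\]
As $\int\omega^2\Theta\,dx\le Cn/S$, this gives $\tr\cC^2\le C$ and proves
\eqref{block}.

There are $\log_2(t/\sigma)+O(\log L)$ such blocks. By successive conditioning,
the expectation in \eqref{up} is at most
$\exp\{-2\kappa\log(1/h)\log(t/\sigma)+CL\}$. The terms containing $h$ cancel,
and the proposition follows.\qed

\subsection{Proof of Proposition \ref{lower}}

We construct a tilt under which $\cA[2\sigma,t]$ is typical, and compute its
entropy. Now $n\asymp L$. Set
\[
\eps=(1-s/\sigma)_+^2+L^{-30},\qquad\mu=z+\eps,\qquad p=\frac{Y(z)}{\tau\mu},\qquad
\phi=\frac{\log\tau}\pi\,p\,\one_{|x|\le t}.
\]
Thus $\beta=(\log(1/h)-c_0)/(\pi n)$. Let $u$ solve
$(\partial_s-\Delta)u=-2pu(1-u)$ for $s>0$, with $u=q$ for $s\le0$. Then (H1)
holds, and $U\le u\le q$ by comparison.

\medskip\noindent{\it Step 1: barriers.}
For $\mu\le1$ and $0<i\le2$,
\begin{equation}\label{pow}
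(\partial_s-\Delta)\mu^i\ge-(i\vee i^2+C\sqrt\mu)\,\mu^{i-1}/\tau .
\end{equation}
Since $(\partial_s-\Delta)u\le-2\rho pu$, the choice $i=\rho$ on a region
$\{\mu\le c\}$ gives $u\le C\mu^\rho$. So $V/p\to2$ as $\mu\to0$, and
$V\ge-C/(\tau+|x|^2)$ everywhere.

Let $v_\gamma=(1-U)(\tau+|x|^2)^{-\gamma}$. We have $|DU|\le C$ and
$c/(\tau+|x|^2)\le p\le p_*$. By \eqref{ss}, for all small $\gamma\ge0$,
\[
\big(\partial_s-\Delta+2p(1-u-U)\big)v_\gamma
\ge\big(2(1-u)-C\gamma\big)pv_\gamma\ge\rho\,pv_\gamma .
\]
Fix such a $\gamma\in(0,1)$. The same operator sends $u-U$ to
$2(p_*-p)U(1-U)\le C\eps p$. Also $u-U\le q-U\le C/(1+z)$. Comparison from time
$\sigma$ onwards gives
\begin{equation}\label{relax}
0\le u-U\le C(\sigma/\tau)^\gamma+CL^{-30}.
\end{equation}

For large $C_1$, let $\Theta=v_0\wedge C_1\mu^b$ and
$\hat\Theta=v_0\wedge C_1\mu^{7/6}$. We have $u-U\le\rho/4$ if $s\ge C\sigma$ or
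if $\mu$ is small, and $p\le C/\sigma$ otherwise. Together with \eqref{pow}, this
shows that each $f\in\{v_0,v_\gamma,\Theta,\hat\Theta\}$ satisfies
\[
(\partial_s-\Delta+V)f\ge\big(cp-C\sigma^{-1}\one_{s\le C\sigma}\big)f .
\]
Consequently
\begin{equation}\label{bar}
A_{r,s}f_s+\int_s^rA_{r,s'}(pf)\,ds'\le Cf_r .
\end{equation}
In particular (H2) holds on $[0,t]$. Since $h\le\eps$, \eqref{bar} also holds for
$K$. Since $(\partial_s-\Delta+V)u=-2pu^2\le0$, we get $u\le C\Theta$.

If $\tau_r>4\tau_s$, define $s'$ by $\tau_{s'}=2\tau_s$. Then
$A_{r,s}\le CA_{r,s'}P_{s'-s}$. Use Duhamel's formula on $[s',r]$, the bound
$V^-\le C\tau^{\gamma-1}v_\gamma$ and \eqref{bar} to obtain
\[
A_{r,s}(x,y)\le\frac C{r-s}+C\int_{s'}^r\frac{A_{r,r'}V^-(x)}{\tau_{r'}}\,dr'
\le\frac C{r-s}+C\tau_s^{\gamma-1}\tau_r^{-\gamma}.
\]
By (H2), the last bound is also valid when $\tau_r\le4\tau_s$. So for
$f\in\{v_0,\Theta\}$ and $0\le d\le\tau_r/2$,
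\begin{equation}\label{far}
\int_0^{(r-d)_+}\!\!\int K_{r,s}(x,y)^2f_s(y)\,dy\,ds
\le Cf_r(x)\log\frac{2\tau_r}{d+h\tau_r}.
\end{equation}
Thus Lemma \ref{sup} applies.

\medskip\noindent{\it Step 2: moments.}
We work on $\{z\le1/h\}$, whose complement contributes $O(Lh)$ to the integral in
\eqref{duh}. Negligible errors are harmless because $\Theta\ge cL^{-40}$. On the
event of Lemma \ref{sup},
\[
|R|\le CL^{-4/5},\qquad\zeta^2+|R|\le CL^{-2/5}(\bx+u).
\]
Take expectations in \eqref{duh} and use \eqref{bar}. The number
$m_1=\sup|\tE\zeta|/\Theta$ satisfies $m_1\le CL^{-2/5}(m_1+1)$. Hence
\begin{equation}\label{first}
|\tE\zeta|+\tE\zeta^2+\tE|R|\le CL^{-2/5}\Theta .
\end{equation}
It follows that the integral in \eqref{duh} has second moment at most
$CL^{-6/5}\Theta$.

The proofs of \eqref{duh}, Lemma \ref{sup} and \eqref{first} also apply to
$\zeta'$, under the same measure $\tP$. Thus
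$\tE\,\bx'(1-\bx')=u(1-u)+O(L^{-2/5}\Theta)$ on $\{z\le1/h'\}$, and this
expectation is $O(\Theta)$ everywhere. By Lemma \ref{repl},
\[
\tE Z_r(x)^2\simeq\iint K_{r,s}(x,y)^2\,\frac2{n'}\,\tE\,\bx'(1-\bx').
\]
By \eqref{far} this is $O(\Theta\log L/L)$. More precisely, take
$d=c\tau_r(\mu\wedge1)$, and use \eqref{far} before time $r-d$ and Lemma
\ref{local} afterwards. We find
\[
\tE Z_r^2=\beta u(1-u)+O\Big(\frac{\hat\Theta}L\log\frac{2\tau_r}r\Big).
\]
By \eqref{duh} and Cauchy--Schwarz, $\tE\zeta_r^2$ has the same expansion. The
leading terms of $\tE R$ therefore cancel. Inserting the result in \eqref{duh}
once more, we conclude that
\begin{equation}\label{second}
|\tE R_r|\le\frac{C\hat\Theta}L\log\frac{2\tau_r}r,\qquad
|\tE\zeta|\le\frac{C\hat\Theta}L .
\end{equation}
For the second bound we used \eqref{bar}, and the fact that $p\le C/\sigma$ at
times $r\le\sigma/2$, where the logarithm is unbounded.

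\medskip\noindent{\it Step 3: entropy.}
By Lemma \ref{repl}, the relative entropy of $\tP$ with respect to $\P$ is
\[
\mathcal H\simeq\frac12\iint\phi^2\,\tE\se\simeq
\iint\frac{\log\tau}\pi\,p^2\big(u(1-u)+(1-2u)\tE\zeta-\tE R\big).
\]
We have $\int p^2\hat\Theta\,dx\le C/\tau$. By \eqref{second}, the last two terms
contribute $O(L)$. By \eqref{relax} and $u\le C\Theta$,
\[
u-U\le C\hat\Theta\big((\sigma/\tau)^\gamma+L^{-30}\big)^{1/8}.
\]
So replacing $u$ by $U$ also costs $O(L)$. Since $p\le p_*$,
\[
\mathcal H\le2\kappa\int_0^t\frac{\log\tau}\tau\,ds+CL
\le\kappa(L^2-\log^2\sigma)+CL .
\]

\noindent{\it Step 4: persistence under $\tP$.}
Cover $[2\sigma,t]$ by $O(L^{31})$ intervals $[s'+\ell/2,s'+\ell]$, where
$s\ge\sigma$, $s'=s+h\tau_s$ and $\ell=L^{-30}\tau_s$. The tilt lowers the rates
at which $\xi$ increases and raises those at which it decreases. So from time $s$
on we can couple $\xi$ below an untilted voter model $\hat\xi$ with
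$\hat\xi_s=\xi_s$. For $|x|^2\le L^2\ell$, \eqref{first} gives
\[
\tE\hat\xi_{s'}(x)\simeq\tE\bx_s(x)\le C\Theta_s(x)\le CL^{-37}.
\]
Trace the opinions of the origin during the interval back to time $s'$. By Lemma
\ref{BCG} they have $O(L)$ ancestors on average. All of these lie in
$\{|x|^2\le L^2\ell\}$, except with probability $C\ell e^{-cL^2}$. So $\xi(0)$
takes the value $1$ during the interval with probability $O(L^{-36})$. Hence
$\tP(\cA[2\sigma,t])\ge1-CL^{-5}$. The entropy inequality
$-\log\P(\cA)\le(\mathcal H+\log2)/\tP(\cA)$ finishes the proof.\qed

\subsection{Proof of Theorem \ref{Th2}}

We solve \eqref{sys}, find an asymptotic equivalent of the Laplace transform of
$T_t$, and then prove a local limit theorem.

Let $\Gamma_s=\int_0^{1-s}P_r\,dr$. If $V\in L^8([0,1]\times\R^2)$, H\"older's
inequality bounds the mean of $\int_s^r|V|$ along any Brownian bridge by
$C\|V\|_8(r-s)^{3/4}$. By Khasminskii's lemma and Jensen's inequality, the
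propagator of $\Delta-V$ then satisfies
\begin{equation}\label{khas}
A_{r,s}(x,y)=P_{r-s}(x-y)\exp\big\{O\big((r-s)^{3/4}\big)\big\},
\end{equation}
uniformly for bounded $\|V\|_8$.

\begin{lemma}\label{pde}
The system \eqref{sys} has a family of mild solutions, analytic in $\lambda\ge0$,
with $0<u\le q$ and with $0\le p\le C\Gamma$ locally uniformly in $\lambda$.
Define $\Lambda$ by $\Lambda(0)=0$ and $\Lambda'(\lambda)=\int_0^1u_s(0)\,ds$, and
let $J=\iint p^2u(1-u)$. Then $\Lambda''<0$ and
\begin{equation}\label{ids}
\Lambda=J+\lambda\Lambda'=q\|p_0\|_1-\iint p^2u^2 .
\end{equation}
\end{lemma}

\begin{proof}
Take $e^{|x|}(p-\lambda\Gamma)$ and $u$ as unknowns, in the space of bounded
continuous functions. The equations are
\[
p_s-\lambda\Gamma_s=-\int_s^1P_{r-s}[p^2(1-2u)]\,dr,\qquad
u_s=q-\int_0^sP_{s-r}[2pu(1-u)]\,dr .
\]
The right sides are polynomial maps. They and their derivatives are compact, as
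the integrals gain H\"older regularity and a factor $e^{-|x|}$. For any solution,
regard the equations for $p$, $u$ and $1-u$ as linear equations with potentials in
$L^8$. The Feynman--Kac formula and \eqref{khas} give, in turn,
$0\le p\le C\Gamma$, $u>0$ and $1-u\ge\rho$.

Let $(\dot\lambda,\dot p,\dot u)$ solve the linearized system. Integrating
$\partial_s\langle\dot p,\dot u\rangle$ over $[0,1]$ yields
\begin{equation}\label{mono}
\dot\lambda\int_0^1\dot u_s(0)\,ds=-2\iint\big(p^2\dot u^2+\dot p^2u(1-u)\big).
\end{equation}
If $\dot\lambda=0$, then $\dot p=0$ and hence $\dot u=0$. By the Fredholm
alternative, the analytic implicit function theorem applies at every solution.
Follow the branch issued from $(p,u)=(0,q)$ over its maximal interval
$[0,\lambda^*)$. There \eqref{mono} gives $\Lambda''<0$ and
$\|\partial_\lambda(pu)\|_2^2\le|\Lambda''|/\rho$.

Suppose that $\lambda^*<\infty$. Since $\int|\Lambda''|\le q$, the product $pu$
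converges in $L^2$ as $\lambda\uparrow\lambda^*$. Its $L^2$ norm on short time
intervals is thus uniformly small. We have
$p_s\le\lambda\Gamma_s+2\int_s^1P_{r-s}[(pu)p]\,dr$, and the heat potential maps
$L^{8/5}$ to $L^8$ by the parabolic Hardy--Littlewood--Sobolev inequality. Working
backwards through short intervals, we bound $\|p\|_8$ uniformly. By \eqref{khas},
$p\le C\Gamma$ uniformly. Compactness then gives a solution at $\lambda^*$, and
the branch continues beyond it. So $\lambda^*=\infty$.

Integrating $\partial_s\langle p,\partial_\lambda u\rangle$ gives
$J'=-\lambda\Lambda''$. Integrating $\partial_s\langle p,u\rangle$ gives
$q\|p_0\|_1=\iint p^2u+\lambda\Lambda'$. These two identities imply \eqref{ids}.
\end{proof}

Put $N=L/\pi$ and $X=N(1-T_t/t)$.

\begin{proposition}\label{laplace}
There is a function $\Psi:(0,\infty)\to(0,\infty)$ such that, whenever
$\lambda_t\to\lambda>0$,
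\[
\E e^{-\lambda_tX}=(\Psi(\lambda)+o(1))\,e^{-N\Lambda(\lambda_t)} .
\]
\end{proposition}

\begin{proof}
Use Section \ref{tilt} with $\tau\equiv t$ and $\beta=0$. There is a single
block, and $n$ is constant. Take the solution of \eqref{sys} with parameter
$\bar\lambda=N\lambda_t/n$, which tends to $\lambda$. Rescale it to
$t^{-1}p(s/t,x/\sqrt t)$ and $u(s/t,x/\sqrt t)$, and let $\phi=np$ and
$\omega=\sqrt n\,p$. By \eqref{RN} and \eqref{ids},
\[
\E e^{-\lambda_tX}=(1+o(1))\,e^{-n\Lambda(\bar\lambda)}\,
\tE\big(e^{-\|\omega\zeta\|^2}\one_\cG\big)+O(e^{-L^3}).
\]
Lemma \ref{pde} and \eqref{khas} give (H1), (H2) and the hypotheses of Lemma
\ref{sup}. They also give $\|\psi\|^2\le Cnt^{-2}\log^3L$ with Gaussian decay in
space, and $\tr\cC=O(\log L)$. So Lemma \ref{gauss} applies, with $E$ the
intersection of $\cG$ and the event of Lemma \ref{sup}. Its additive errors are
smaller than any power of $1/L$. Hence
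\begin{equation}\label{det}
\E e^{-\lambda_tX}\sim e^{-n\Lambda(\bar\lambda)-\tr\cC}\,
{\det}_2(1+2\cC)^{-1/2}.
\end{equation}
Here $\det_2(1+\cB)=e^{-\tr\cB}\det(1+\cB)$ is the Carleman--Fredholm
determinant, which extends continuously to Hilbert--Schmidt operators
\cite[Chapter 9]{Si}.

Return to the unit scale. By \eqref{khas}, the kernel of $\cC$ is bounded by
$C\Gamma_r(x)\Gamma_{r'}(x')\log(2/|r-r'|)$. By dominated convergence, $\cC$ tends
in Hilbert--Schmidt norm to the nonnegative operator $\cC_\lambda$ with kernel
\[
2p_r(x)p_{r'}(x')\int_0^{r\wedge r'}\!\!\int
A_{r,s}(x,y)A_{r',s}(x',y)\,u(1-u)\,dy\,ds .
\]
By \eqref{khas} and the H\"older continuity of $u$,
\[
\int K_{r,s}(x,y)^2\,2u(1-u)\,dy
=\frac{u_r(x)(1-u_r(x))}{\pi(r-s+h)}+O\big((r-s)^{-3/4}\big).
\]
The error term converges pointwise as $t\to\infty$. Integrate in $s$, and then
against $p_r(x)^2$. Dominated convergence shows that
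$\tr\cC-\pi^{-1}J(\bar\lambda)\log(1/h)$ has a finite limit
$\mathcal T(\lambda)$.

Finally, $N-n=(\log(1/h)-c_0)/\pi$. By Taylor's formula and \eqref{ids},
\[
N\Lambda(\lambda_t)=n\Lambda(\bar\lambda)+(N-n)J(\bar\lambda)+o(1).
\]
The terms containing $h$ in \eqref{det} cancel, and the proposition holds with
\begin{equation}\label{Psi}
\Psi(\lambda)=e^{-\mathcal T(\lambda)-c_0J(\lambda)/\pi}\,
{\det}_2(1+2\cC_\lambda)^{-1/2}.
\end{equation}
\end{proof}

For $\delta\in(0,1)$ we have
\[
e^{-\lambda\delta N}\P(X\le\delta N)\le\E e^{-\lambda X}
\le\P(X\le\delta N)+e^{-\lambda\delta N}.
\]
Take $\delta=1/\lambda$ on the left and $\delta=\lambda^{-1/2}$ on the right.
Theorem \ref{Th1} then shows that $\Lambda(\lambda)\asymp\log\lambda$ as
$\lambda\to\infty$. In particular $\Lambda$ is unbounded, and $\Lambda'$ decreases
from $q$ to $0$. So $\Lambda'(\lambda)=1-\alpha$ has a unique solution, which is
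analytic and increasing in $\alpha$. As $I=J/\pi$ has derivative $\lambda/\pi$ in
$\alpha$, it is analytic and strictly convex.

By \eqref{dual}, $X=\sum_xw_x\xi_0(x)$, where the weights $w_x=NO_x/t$ sum to
$N$. For the local limit theorem we need many weights of moderate size.

\begin{lemma}\label{weights}
For all $\theta_0,B\ge1$ there is $c>0$ such that, for large $t$,
\[
\P\Big(\sum_{x:\,w_x\le1/\theta_0}w_x^2<cN\Big)\le e^{-BN}.
\]
\end{lemma}

\begin{proof}
Choose $\lambda_1\ge1$ with $\Lambda(\lambda_1)/2\ge B+1+\theta_0\log(1/\rho)$.
Let
\[
g(w)=-\log(\rho+qe^{-\lambda_1w})\le\lambda_1w\wedge\log(1/\rho).
\]
Then $\E e^{-\sum g(w_x)}=\E e^{-\lambda_1X}$. By Proposition \ref{laplace} and
Markov's inequality, $\sum g(w_x)\ge N\Lambda(\lambda_1)/2$ except with
probability $Ce^{-(B+1)N}$. At most $\theta_0N$ weights exceed $1/\theta_0$. So on
this event the other weights sum to at least $N/\lambda_1$. Put
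$\delta=1/(2\lambda_1)$. The sites outside $\chi^{[\delta t,t]}$ carry total weight
at most $\delta N$. By Cauchy--Schwarz, it is enough to show that
$\#\chi^{[\delta t,t]}\le CN$ except with probability $e^{-(B+1)N}$.

This follows from negative correlation of coalescing walks (compare \cite{BK}),
for which we include an argument. Let $E_x=\{x\in\chi^{[\delta t,t]}\}$. Given the
Harris system up to time $s$, the probability of $E_x$ is $1$ if $E_x$ has already
occurred. Otherwise it is an increasing function of the set of descendants of $x$
at time $s$. A copying event moves at most one site, from one set of descendants
to another. So at most two of these nonnegative martingales jump together, and
they jump in opposite directions. Every finite product of distinct ones is
therefore a supermartingale. Hence
$\P(\bigcap_iE_{x_i})\le\prod_i\P(E_{x_i})$ for distinct $x_i$. By Lemma \ref{BCG},
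\[
\E\,2^{\#\chi^{[\delta t,t]}}\le\exp\big(\E\,\#\chi^{[\delta t,t]}\big)\le e^{CN},
\]
and Markov's inequality concludes the proof.
\end{proof}

We can now finish the proof of Theorem \ref{Th2}. Fix $\lambda$ with
$\Lambda'(\lambda)=1-\alpha$. Let $v=-\Lambda''(\lambda)$ and
$X_0=X-N(1-\alpha)$, and let $\widehat\P$ have density proportional to
$e^{-\lambda X}$. Proposition \ref{laplace}, with
$\lambda_t=\lambda+\theta/\sqrt N$, shows that under $\widehat\P$ the variable
$X_0/\sqrt N$ converges in law to a centered Gaussian of variance $v$.

Under $\widehat\P$, given the Harris system, the $\xi_0(x)$ are independent
Bernoulli variables with parameters $qe^{-\lambda w_x}/(\rho+qe^{-\lambda w_x})$.
The density of $\widehat\P$ is at most $Ce^{N\Lambda(\lambda)}$. So Lemma
\ref{weights} gives, for each $\theta_0$, a constant $c>0$ with
\[
|\widehat\E e^{i\theta X_0}|\le e^{-cN\theta^2}+e^{-N},\qquad|\theta|\le\theta_0 .
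\]
By Fourier inversion and dominated convergence,
$\sqrt{2\pi vN}\,\widehat\E f(X_0)\to\int f$ for every continuous integrable $f$
whose Fourier transform has compact support. The function
$e^{\lambda x}\one_{x\le0}$ lies between two such functions with arbitrarily
close integrals, so the limit holds for it too. Therefore
\[
\P(T_t\ge\alpha t)=e^{\lambda N(1-\alpha)}\,\E e^{-\lambda X}\;
\widehat\E\big(e^{\lambda X_0}\one_{X_0\le0}\big)
\sim\frac{\Psi(\lambda)\,e^{-NJ(\lambda)}}{\lambda\sqrt{2\pi vN}} .
\]
Since $N=\pi^{-1}\log t$, this is the assertion of the theorem, with
\begin{equation}\label{Calpha}
C(\alpha)=\frac{\Psi(\lambda)}{\lambda\sqrt{2|\Lambda''(\lambda)|}} .
\end{equation}
\qed

\end{document}
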